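\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\al}{\mathfrak{l}}
\newcommand{\as}{\mathfrak{s}}
\newcommand{\at}{\mathfrak{t}}
\newcommand{\am}{\mathfrak{m}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\ac}{\mathfrak{c}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\bA}{\overline{A}}

\begin{document}

\title{Twisted Weyl groups and nonabelian cohomology of polyhedral groups}
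\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute $H^1(A,G)$ for every noncyclic finite subgroup $A$ of
$SU(2)$ or $SO(3)$, every connected Lie group $G$, and every action of
$A$ on $G$. It is a disjoint union, indexed by Dynkin subdiagrams, of
orbit sets of twisted Weyl groups on finite sets defined by tori and
roots. For the trivial action this is a uniform classification of the
homomorphisms $A\to G$ up to conjugacy. The proof has two main steps.
First, three conjugacy classes of polyhedral type whose dimensions add
up to twice that of the group contain an essentially unique triple with
product $1$. Second, if a finite subgroup of $SU(2)$ acts on a
semisimple Lie algebra without invariants, then $-1$ acts trivially.
\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $A$ act on a connected Lie group $G$. An and Wang
\cite[Theorem 3.1]{AW} showed that $G$ has an $A$-stable maximal compact
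subgroup, and that passing to it does not change $H^1(A,G)$. So we
assume that $G$ is compact. For cyclic $A$, An \cite{An} went on to
identify $H^1(A,G)$ with the set of orbits of a twisted Weyl group on a
finite subset of a torus.

For noncyclic $A$ a cocycle need not be cohomologous to one with values
in a torus, or even in the normalizer of a torus. We show that tori and
Weyl groups nevertheless compute $H^1(A,G)$ for all finite subgroups of
$SU(2)$ and $SO(3)$.

Let $(p_1,p_2,p_3)$ be one of $(2,2,n)$ with $n\geq2$, $(2,3,3)$,
$(2,3,4)$, $(2,3,5)$. The noncyclic finite subgroups of $SU(2)$ are the
groups
$$A=\langle a_1,a_2,a_3,z\mid a_1a_2a_3=1,\
a_1^{p_1}=a_2^{p_2}=a_3^{p_3}=z,\ z^2=1\rangle,$$
and those of $SO(3)$ are obtained by adding the relation $z=1$. We view
$H^1(A,G)$ as the set of $G$-conjugacy classes of \emph{sections}, that
is, of homomorphisms $\rho$ from $A$ to $E=G\rtimes A$ which split the
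projection.

Fix a maximal torus $T$ of $G$, with Weyl group $W$, and a set $\Delta$
of simple roots. The elements of $E$ which preserve $T$ and $\Delta$
form an extension $\tT$ of $A$ by $T$. Through it $A$ acts on $T$,
$\Delta$ and $W$. For an $A$-stable subset $J\subset\Delta$, let
$L_J\supset T$ be the Levi subgroup with simple roots $J$. Denote its
Weyl group by $W(J)$, its derived group by $L_J'$, and the Lie algebra
of $L_J'$ by $\al_J'$. Let $K_J$ be the universal cover of $L_J'$, and
let $T_J\subset K_J$ be the maximal torus lying over $T\cap L_J'$.

A \emph{toral $J$-datum} is a tuple $(t_1,t_2,t_3;k)$, where
$t_i\in\tT$ lies over $a_i$ and $k\in T_J$, such that
\begin{itemize}
\item[(D1)] the image of $k$ in $L_J'$ is $t_1t_2t_3$;
\item[(D2)] $\zeta=t_i^{p_i}$ is independent of $i$, centralizes $L_J'$,
and satisfies $\zeta^2=1$ (and $\zeta=1$ if $A\subset SO(3)$);
\item[(D3)] $\dim(\al_J')^{t_1}+\dim(\al_J')^{t_2}+\dim(\al_J')^{t_3}
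=\dim\al_J'$.
\end{itemize}
The first two conditions are linear equations on tori, and the third is
a count of roots. The torus $T_J^3$ acts on these data by conjugating
the $t_i$ separately, and $T$ acts by conjugating them simultaneously.
The effect on $k$ is given in \eqref{E:action}. Let $X_J$ be the set of
orbits of $T_J^3\times T$. It carries an action of the \emph{twisted
Weyl group}
$$W_J=\big(W(J)^{a_1}\times W(J)^{a_2}\times W(J)^{a_3}\big)\rtimes
\{w\in W^A\mid wJ=J\}.$$

Our main theorem is as follows.

\begin{theorem}\label{T:main}
Let $A$ be a noncyclic finite subgroup of $SU(2)$ or $SO(3)$, acting in
any way on a connected compact Lie group $G$. The sets $X_J$ are finite,
and there is a natural bijection
$$\coprod_J\ W_J\backslash X_J\longrightarrow H^1(A,G),$$
where $J$ runs through the $A$-stable subsets of $\Delta$ up to
$W^A$-conjugacy. The class attached to $(t_1,t_2,t_3;k)$ contains a
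section $\rho$ such that each $\rho(a_i)$ is $L_J'$-conjugate to $t_i$,
and the fixed group $G^\rho$ has rank $\dim T^A-|J/A|$.
\end{theorem}

The term $J=\emptyset$ is the counterpart of An's orbit set. The other
terms are the new feature of noncyclic groups. For the trivial action
they can be described with the exponents of $J$.

\begin{theorem}\label{T:trivial}
Suppose $A$ acts trivially, so that $H^1(A,G)=\Hom(A,G)/G$ and the $t_i$
may be regarded as elements of $T$. Given {\rm(D2)}, condition
{\rm(D3)} is equivalent to the following two conditions together.

(i) Every component of $J$ occurs in the table
$$\begin{array}{c|l}
(2,2,n)&A_1,B_r,C_r,D_{2r},G_2,F_4,E_7,E_8,\
\text{with Coxeter number}\leq n\\
(2,3,3)&A_1,A_2,G_2\\
(2,3,4)&A_r\ (r\leq3),\ B_r,C_r\ (r\leq4),\ D_4,G_2,F_4\\
(2,3,5)&A_r\ (r\leq5),\ B_r,C_r\ (r\leq7),\
D_4,D_5,D_6,D_8,G_2,F_4,E_6,E_7,E_8.
\end{array}$$

(ii) For each $i$, exactly $\sum_e\lfloor e/p_i\rfloor$ positive roots
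of $L_J$ are trivial on $t_i$, where $e$ runs through the exponents of
$J$.

\noindent If $G$ is simply connected, then $X_J$ is just the set of
triples in $T^3$ with $t_1t_2t_3\in L_J'$ which satisfy {\rm(D2)}, (i)
and (ii).
\end{theorem}

Earlier work on these groups concerns the trivial action. For the
unitary, orthogonal and symplectic groups the problem belongs to the
representation theory of $A$. Frey studied the icosahedral group and its
double cover in the exceptional groups; see \cite{Fr}. Following a
suggestion of Serre, Lusztig \cite{Lu} completed the classification for
the icosahedral group. He estimated character sums over finite fields,
using inequalities checked by computer. Frey and Rudelius \cite{FR}
corrected the list for the binary icosahedral group in $E_8$, and derived
lists for the other binary polyhedral groups in $E_8$ from a
correspondence predicted by string theory. Jin and Wang \cite{JW} proved
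the conjecture of Kojima and Tachikawa \cite{KT} that $|\Hom(A,G)/G|$ is
invariant under Langlands duality. We know of no earlier classification
which covers all $A$ and $G$, or nontrivial actions. The reduction to Levi
subgroups and condition (D3) are taken from \cite[1.3--1.7]{Lu}.

Theorem \ref{T:main} rests on two results. The first says that the
equation $t_1t_2t_3=1$ can always be solved when the dimensions are
right. Let $K$ be a simply connected compact Lie group, and put
$\hK=K\rtimes\Omega$, where $\Omega$ is the group of automorphisms
preserving a pinning.

\begin{theorem}\label{T:1.3}
Let $C_1,C_2,C_3$ be $K$-conjugacy classes in $\hK$ such that
$C_1C_2C_3\subset K$ and $\Ad(y)^{p_i}=1$ for $y\in C_i$. If
$\sum\dim C_i=2\dim K$, then the solutions of $y_1y_2y_3=1$ with
$y_i\in C_i$ form exactly one $K$-orbit.
\end{theorem}

The second result explains why $\zeta$ may be taken to centralize $L_J'$
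in (D2). It is an analogue for finite groups of the Bala--Carter theorem
that distinguished nilpotent elements are even, and its proof uses that
theorem.

\begin{theorem}\label{T:even}
Suppose a finite subgroup $A$ of $SU(2)$ acts on a nonzero complex
semisimple Lie algebra $\g$, and $\g^A=0$. Then $A$ is noncyclic, and
$-1\in A$ acts trivially on $\g$.
\end{theorem}

Section 2 proves Theorem \ref{T:1.3} by means of equivariant bundles on
the projective line. The use of bundles to study products of conjugacy
classes is well established; see \cite{TW} and, for $GL_n$, \cite{CB}.
Section 3 treats actions without invariants and proves Theorem
\ref{T:even}. Theorems \ref{T:main} and \ref{T:trivial} are deduced in
Section 4.

\section{A preliminary result}

Let $\bA=A/\langle z\rangle$ act on $\PP^1$ by rotations. The quotient
is a sphere with three branch points. Join a fourth point to them by
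three arcs, and cut along these arcs. Lifting to $\PP^1$, we get a point
$x$, arcs $\ell_i$ from $x$ to points $x_i$ with stabilizers
$\langle a_i\rangle$, and a fundamental domain $D$. The domain $D$ is a
disc bounded by the hexagon with vertices
$$x,\ x_1,\ a_1x,\ a_1x_2,\ a_1a_2x,\ a_1a_2x_3,$$
whose sides are translates of the $\ell_i$. The equivariant Euler
characteristic of this tiling gives the well-known formula (compare
\cite[Lemma 1.3]{Lu})
\begin{equation}\label{E:Scott}
\dim V^{a_1}+\dim V^{a_2}+\dim V^{a_3}=\dim V+2\dim V^{\bA}
\end{equation}
for every real or complex representation $V$ of $\bA$.

Let $\g$ be a complex semisimple Lie algebra. By a \emph{bundle} we mean
a smooth $\bA$-equivariant bundle of Lie algebras on $\PP^1$ with fibre
$\g$. Connections and holomorphic structures are always required to be
$\bA$-invariant and compatible with the bracket.

\begin{lemma}\label{L:bundle}
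Let $\V$ be a bundle, and let $n_i$ be the dimension of the fixed space
of $a_i$ in the fibre at $x_i$. Then $n_1+n_2+n_3\geq\dim\g$. If
equality holds, then $\V$ has a flat connection.
\end{lemma}

\begin{proof}
The holomorphic structures on $\V$ are given by operators
$\bar\partial$ which form an affine space over
$\Omega^{0,1}(\V)^{\bA}$. Each is a Fredholm operator from
$\Omega^0(\V)^{\bA}$ to $\Omega^{0,1}(\V)^{\bA}$, after Sobolev
completion. Its kernel is $H^0(\V)^{\bA}$ and its cokernel is
$H^1(\V)^{\bA}$.

We first compute the index. Let $\pi:\PP^1\to\PP^1/\bA$ be the quotient
map, and let $\mathcal F=(\pi_*\V)^{\bA}$. The colength of
$\pi^*\mathcal F$ in $\V$ at $x_i$ is $\sum_{j=0}^{p_i-1}jm_j$, where
the $m_j$ are the multiplicities of the eigenvalues of $a_i$, suitably
numbered. The Killing form gives $m_j=m_{p_i-j}$ for $j>0$, and also
$\deg\V=0$. So the colength is $\frac{p_i}{2}(\dim\g-n_i)$, and
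$\deg\mathcal F=-\frac12\sum_i(\dim\g-n_i)$. By the Riemann--Roch theorem
on $\PP^1/\bA\cong\PP^1$,
\begin{equation}\label{E:index}
\dim H^0(\V)^{\bA}-\dim H^1(\V)^{\bA}=\tfrac12(n_1+n_2+n_3-\dim\g).
\end{equation}

Now choose $\bar\partial$ so that $\dim H^0(\V)^{\bA}$ is minimal. Let
$\beta\in\Omega^{0,1}(\V)^{\bA}$. For small $\epsilon$, the kernel of
$\bar\partial+\epsilon\,\ad\beta$ is isomorphic to the kernel of a linear
map $H^0(\V)^{\bA}\to H^1(\V)^{\bA}$ of the form
$s\mapsto\epsilon[\beta,s]+O(\epsilon^2)$. By minimality this map
vanishes. Hence
\begin{equation}\label{E:Petri}
[H^0(\V)^{\bA},H^1(\V)^{\bA}]=0.
\end{equation}

By Grothendieck's theorem \cite{Gr}, the structure group of the
holomorphic bundle $\V$ reduces to a torus. Thus
$\V\cong\bigoplus_j\g_j\otimes\OO(j)$ for a grading
$\g=\bigoplus_j\g_j$, and the grading element defines a holomorphic
section $H_0$ of $\V$. This decomposition need not be $\bA$-stable.
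However, the filtration $\V_j=\bigoplus_{m\geq j}\g_m\otimes\OO(m)$ is
the Harder--Narasimhan filtration, so it is stable. Let $H$ be the
average of the translates of $H_0$. Then $H\in H^0(\V)^{\bA}$, and
$\ad H$ preserves the filtration and acts on $\V_j/\V_{j+1}$ by the
scalar $j$.

Since $H^1(\OO(j))=0$ for $j\geq-1$, the operator $\ad H$ is invertible
on $H^1(\V)$. So \eqref{E:Petri} forces $H^1(\V)^{\bA}=0$, and
\eqref{E:index} gives the inequality.

If equality holds, then $H^0(\V)^{\bA}=0$. Hence $H=0$, the grading is
trivial, and $\V=\OO\otimes H^0(\V)$. The connection for which the global
holomorphic sections are parallel is flat, invariant and compatible with
the bracket.
\end{proof}

The next theorem contains Theorem \ref{T:1.3}.

\begin{theorem}\label{T:three}
Let $C_1,C_2,C_3$ be $K$-conjugacy classes in $\hK$ such that
$C_1C_2C_3\subset K$ and $\Ad(y)^{p_i}=1$ for $y\in C_i$. Let $M$ be the
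set of $(y_1,y_2,y_3)\in C_1\times C_2\times C_3$ with $y_1y_2y_3=1$.
Then\\
(i) $\dim C_1+\dim C_2+\dim C_3\leq2\dim K$;\\
(ii) if equality holds, then $M$ is nonempty;\\
(iii) if $M$ is nonempty, then it is a single $K$-orbit.
\end{theorem}

\begin{proof}
Let $K_\CC$ be the complexification of $K$, and let $\g$ be its Lie
algebra. The map $\Ad:K_\CC\rtimes\Omega\to\Aut(\g)$ is a finite
covering.

Consider a bundle $\V$ with an identification $\V_x=\g$, and a
connection $\nabla$. Let $P_i$ be parallel transport along $\ell_i$, and
put
$$u_i(\nabla)=P_i^{-1}\circ a_i\circ P_i\in\Aut(\g).$$
Since $\nabla$ is invariant, $u_1u_2u_3$ is the holonomy around
$\partial D$. Shrinking this loop to $x$ inside $D$ gives a path in
$\Aut(\g)$ from $1$ to $u_1u_2u_3$. Let $m(\nabla)\in K_\CC$ be the
endpoint of its lift starting at $1$. Then $m(\nabla)$ depends
continuously on $\nabla$, and $m(\nabla)=1$ if $\nabla$ is flat.

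Choose $y_i\in C_i$, and write $y_1y_2y_3=\exp\xi$. Let $q$ be an
interior point of $D$. The fundamental group of the orbifold
$(\PP^1\setminus\bA q)/\bA$ is the free product of the three cyclic
groups $\langle a_i\rangle\subset\bA$. So there is an equivariant flat
bundle on $\PP^1\setminus\bA q$ with $u_i=\Ad(y_i)$. Over
$D\setminus\{q\}$ it is the trivial bundle with connection
$d-\ad(\xi)\,d\vartheta/2\pi$, where $\vartheta$ is an angular
coordinate around $q$. Multiply the connection form by a function which
is $0$ near $q$ and $1$ near $\partial D$, and do the same on the
translates of $D$. We obtain a bundle $\V$ on all of $\PP^1$, and a
connection $\nabla_0$ with
$$u_i(\nabla_0)=\Ad(y_i),\qquad m(\nabla_0)=y_1y_2y_3.$$
For this bundle $n_i=\dim K-\dim C_i$. So (i) follows from Lemma
\ref{L:bundle}.

Suppose equality holds. The lemma gives a flat connection $\nabla_1$.
Put $\nabla_s=(1-s)\nabla_0+s\nabla_1$. We can write
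$P_i(\nabla_s)=P_i(\nabla_0)\Ad(g_i(s))$, where $g_i(s)$ is a continuous
path in $K_\CC$ with $g_i(0)=1$. Let $y_i(s)=g_i(s)^{-1}y_ig_i(s)$. The
paths $y_1(s)y_2(s)y_3(s)$ and $m(\nabla_s)$ have the same image in
$\Aut(\g)$, and they agree at $s=0$. Hence they agree at $s=1$, and
$$y_1(1)y_2(1)y_3(1)=1.$$

The elements $\Ad(y_i(1))$ generate a quotient of $\bA$, so the $y_i(1)$
generate a finite group. After conjugation by $K_\CC$ this group lies in
$\hK$. By the polar decomposition, two elements of $\hK$ which are
conjugate under $K_\CC$ are conjugate under $K$. So we have found a point
of $M$, which proves (ii).

For (iii), recall that $C_1\times C_2\times C_3$ is a quasi-Hamiltonian
$K$-space with moment map $y_1y_2y_3$. See \cite{AMM}, and \cite{Me} for
classes outside the identity component. For a compact connected
quasi-Hamiltonian space of a simply connected compact group, the fibres
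of the moment map are connected \cite[Theorem 7.2]{AMM}. So $M$ is
connected. On the other hand, $\Ad$ defines a finite-to-one equivariant
map $M\to\Hom(\bA,\Aut(K))$, and the target has only finitely many
$K$-orbits by \cite[Corollary 1.1]{AW}. Thus $M$ is a finite union of
closed orbits, and so it is a single orbit.
\end{proof}

\begin{remark}
The finiteness of $\bA$ is essential. If $\sum1/p_i<1$, take the classes
in $SU(2)$ with eigenvalues $-e^{\pm\pi i/p_1}$, $e^{\pm\pi i/p_2}$ and
$e^{\pm\pi i/p_3}$. Their dimensions add up to $6$, but $M$ is empty by
the triangle inequality. For $(3,3,3)$, the regular elements of order
$3$ in $SU(3)$ violate (i).
\end{remark}

\section{Actions without invariants}

We begin with a standard property of quasi-split involutions, and
include the proof for convenience. The $(-1)$-eigenspace of an
automorphism $b$ of $\h$ is denoted by $\h^{-b}$.

\begin{lemma}\label{L:split}
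Let $\h$ be a complex semisimple Lie algebra, and let $a\in\Aut(\h)$
satisfy $a^2=1$. Suppose $\dim\h^a\leq\dim\h^b$ for every $b$ with
$b^2=1$ in the same component of $\Aut(\h)$. Then $\h$ has a principal
$\mathfrak{sl}_2$-triple $(X,H,Y)$ with $a(X)=-X$, $a(H)=H$, $a(Y)=-Y$.
\end{lemma}

\begin{proof}
Choose basic invariants $f_1,\dots,f_r$ of degrees $d_j$ with
$f_j\circ a=\epsilon_jf_j$. The signs $\epsilon_j$ depend only on the
component of $a$. Let $r_0$ be the number of $j$ with
$\epsilon_j=(-1)^{d_j}$.

Let $b$ be as in the statement. Let $\aaa\subset\h^{-b}$ be a Cartan
subspace, and let $\am$ be its centralizer in $\h^b$. All but $r_0$ of
the $f_j$ vanish on $\aaa$, and the $f_j$ have no common zero in
$\aaa\setminus\{0\}$. So $\dim\aaa\leq r_0$, and
$$\mathrm{tr}\,b=\dim\am-\dim\aaa\geq r-2\dim\aaa\geq r-2r_0.$$
The first inequality is an equality exactly when $\am$ is abelian, that
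is, when $\h^{-b}$ contains a regular element of $\h$. In that case the
second is also an equality. Indeed, at a regular point of $\aaa$ the
gradients of the $f_j$ form a basis of $\aaa\oplus\am$, and $b$ acts on
them by the signs $-\epsilon_j(-1)^{d_j}$.

The component contains a $b$ for which $\h^{-b}$ has a regular element:
compose a pinned automorphism with the inner involution which is $-1$ on
all simple root vectors. By minimality, $\h^{-a}$ therefore contains a
regular element. By \cite{KR} it contains a regular nilpotent element,
which can be completed to a triple of the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:even}]
The stabilizer in $A$ of a simple ideal of $\g$ has no invariants in
that ideal. An automorphism of finite order of a simple Lie algebra has
nonzero fixed vectors. So this stabilizer is noncyclic, and it contains
$z=-1$. We may therefore assume that $\g$ is simple and that $A$ has the
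presentation given in Section 1.

Suppose $z$ acts nontrivially. The group of outer automorphisms of $\g$
has no element of order $4$, so $z=a_1^2$ acts by an inner automorphism.
Write $\h=\g^z=\h'\oplus\ac$, where $\h'$ is semisimple and $\ac$ is the
center. Then $\dim\ac\leq1$.

If $\ac\neq0$, then $A$ acts on it by a nontrivial character with values
$\pm1$. The elements $a_1,a_2$ generate $A$, and this character is
trivial on $a_2$ if $p_2=3$. So in every case there is an index $i$ with
$p_i=2$ such that $a=a_i$ has no nonzero fixed vector in $\ac$.

The group $\bA$ acts on $\h'$ without invariants. By \eqref{E:Scott},
the classes of the three generators give equality in Theorem
\ref{T:three}(i). That inequality still holds if we replace $a|_{\h'}$ by
any $b$ with $b^2=1$ in the same component. Hence $a|_{\h'}$ satisfies
the hypothesis of Lemma \ref{L:split}. Let $(X,H,Y)$ be the resulting
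triple, which is zero if $\h'=0$. Define automorphisms of $\g$ by
$$v=\exp\big(\tfrac{\pi\sqrt{-1}}{2}\,\ad H\big),\qquad u=v^2,\qquad
s=av.$$
They commute with each other. We have $u^2=1$ and $s^2=zu$, and both $s$
and $su$ fix $X$, $H$ and $Y$.

On the centralizer of the triple in $\g$, both $s$ and $su$ agree with
$a$. A vector of this centralizer which is fixed by $a$ lies in $\h$,
hence in $\ac$, hence is zero. So the triple has zero centralizer in each
of the reductive Lie algebras $\g^s$ and $\g^{su}$. These algebras are
therefore semisimple, and $X$ is distinguished in both. Distinguished
nilpotent elements are even \cite[Theorem 8.2.3]{CM}, so $u$ is the
identity on $\g^s$ and on $\g^{su}$.

We claim that $u=1$. Since $X$ is principal in $\h'$, the map $u$ is the
identity on $\h$. So on $\g^{-u}$ we have $z=-1$ and $s^2=1$. An
eigenvector of $s$ in $\g^{-u}$ would lie in $\g^s$ or in $\g^{su}$,
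which is impossible. This proves the claim.

Thus $s$ has order $4$, its square is $z$, and $\g^s$ is semisimple.
Moreover $s|_{\h'}$ preserves a pinning, since it fixes a principal
triple. We show that no such $s$ exists.

Suppose $s$ is inner. Then it fixes a Cartan subalgebra of $\h$
pointwise, so $s|_\h$ is inner and pinned, hence trivial. The eigenvalues
of $s$ on $\g$ are then $1$ and $\pm\sqrt{-1}$, and the eigenspaces form
a $\mathbb Z$-grading with degrees $0,\pm1$. The grading element is a
nonzero central element of $\g^s$, a contradiction.

Suppose $s$ is outer. By Kac's classification \cite[\S8.6]{Ka}, $s$
corresponds to a node with label $2$ in a twisted affine diagram of
index $2$. So $\g$ is of type $A$ or $E_6$.

For $\g=\mathfrak{sl}_n$, the algebra $\g^s$ is the stabilizer of the
sum of a symmetric form of rank $k>0$ and an alternating form of rank
$m>0$. Thus $\g^s=\mathfrak{so}_k\oplus\mathfrak{sp}_m$ and
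$\h=\mathfrak s(\mathfrak{gl}_k\oplus\mathfrak{gl}_m)$. As $X\in\g^s$ is
principal in $\h$, the number $k$ is odd, while $m$ is even. So $H$ has
even eigenvalues on $\CC^k$ and odd ones on $\CC^m$, contrary to $u=1$.

For $E_6$, the two nodes with label $2$ give $\g^s$ of type $A_3+A_1$ or
$B_3+A_1$. On the other hand, $\h'$ is of type $A_5+A_1$ or $D_5$. A
pinned automorphism of $\h'$ has fixed algebra $A_5+A_1$, $C_3+A_1$,
$D_5$ or $B_4$. This is again a contradiction.
\end{proof}

For inner actions, the equality of dimensions can be decided one
generator at a time. The inequality $\nu_i\geq\sum_e\lfloor e/p_i\rfloor$
in the next proof is known; compare the use of principal homomorphisms in
\cite{LLM}.

\begin{proposition}\label{P:exponents}
Let $\g$ be a complex semisimple Lie algebra. Let $t_1,t_2,t_3$ be
elements of a maximal torus of its adjoint group with $t_i^{p_i}=1$, and
let $\nu_i$ be the number of positive roots which are trivial on $t_i$.
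Then $\sum\dim\g^{t_i}=\dim\g$ if and only if
\begin{equation}\label{E:gap}
\lfloor e/p_1\rfloor+\lfloor e/p_2\rfloor+\lfloor e/p_3\rfloor=e-1
\end{equation}
for every exponent $e$ of $\g$, and $\nu_i=\sum_e\lfloor e/p_i\rfloor$
for each $i$.
\end{proposition}

\begin{proof}
Write $\alpha(t_i)=\exp(2\pi\sqrt{-1}\langle\lambda,\alpha\rangle/p_i)$
for a coweight $\lambda$, which we may take strictly dominant. By Weyl's
character formula for the dual Lie algebra,
$$\prod_{\alpha>0}\frac{1-q^{\langle\lambda,\alpha\rangle}}
{1-q^{\mathrm{ht}\,\alpha}}$$
is a polynomial in $q$. Compare the orders of vanishing of the numerator
and the denominator at a primitive $p_i$-th root of unity. We find that
$\nu_i$ is at least the number of positive roots of height divisible by
$p_i$. This number is $\sum_e\lfloor e/p_i\rfloor$, because the number of
roots of height $j>0$ is the number of exponents $e\geq j$.

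Next, apply \eqref{E:Scott} to the irreducible representation of $SO(3)$
of dimension $2e+1$. This gives $\sum_i\lfloor e/p_i\rfloor\geq e-1$.
Altogether
$$\sum_i\nu_i\geq\sum_e\sum_i\lfloor e/p_i\rfloor\geq\sum_e(e-1).$$
The equation $\sum\dim\g^{t_i}=\dim\g$ says that the two ends are equal.
\end{proof}

\section{Twisted Weyl groups and nonabelian cohomology}

We return to the notation of Section 1, and write $\g$ and $\at$ for the
Lie algebras of $G$ and $T$. For an $A$-stable subset $J\subset\Delta$
put
$$E_J=L_J\tT,\qquad
\as_J=\{\xi\in\at^A\mid\alpha(\xi)=0\text{ for all }\alpha\in J\}.$$
The space $\as_J$ contains a dominant element on which only the simple
roots in $J$ vanish. Hence $Z_G(\as_J)=L_J$ and $Z_E(\as_J)=E_J$. In
particular $\tT=Z_E(\at^A)$. Let $N_J$ be the inverse image in $N_G(T)$
of $\{w\in W^A\mid wJ=J\}$. It normalizes $\tT$, $L_J$ and $E_J$.

We call a section $\rho$ \emph{$J$-distinguished} if
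$\rho(A)\subset E_J$ and $(\al_J')^\rho=0$. For a section with values in
$E_J$, the centralizer of $\as_J$ in $\g^\rho$ is
$\as_J\oplus(\al_J')^\rho$. So $\rho$ is $J$-distinguished if and only if
$\as_J$ is a maximal abelian subalgebra of $\g^\rho$.

\begin{proposition}\label{P:Levi}
Every section is $G$-conjugate to a $J$-distinguished one, for a subset
$J$ which is unique up to $W^A$-conjugacy. Two $J$-distinguished sections
are conjugate under $G$ if and only if they are conjugate under
$L_J'N_J$.
\end{proposition}

\begin{proof}
Let $\as$ be a maximal abelian subalgebra of $\g^\rho$, and choose
$\xi\in\as$ with $Z_G(\xi)=Z_G(\as)$. After conjugation, $\xi$ is a
dominant element of $\at$. Let $J$ be the set of simple roots vanishing
on $\xi$. For $a\in A$ write $\rho(a)=g\tilde a$, with $g\in G$ and
$\tilde a\in\tT$. The element $\Ad(\tilde a)\xi$ is dominant and
$G$-conjugate to $\xi$, so it equals $\xi$. Thus $J$ is $A$-stable,
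$g\in L_J$, and $\rho(A)\subset E_J$. We get
$\as\subset\as_J\subset\g^\rho$, and so $\as=\as_J$.

Suppose $g\in G$ conjugates a $J$-distinguished section $\rho$ to an
$I$-distinguished section $\rho'$. The maximal tori of $G^{\rho'}$ are
conjugate, so we may assume that $\Ad(g)\as_J=\as_I$. Then
$gL_Jg^{-1}=L_I$. We can therefore write $g=ln$, where $l\in L_I'$ and
$n\in N_G(T)$ represents an element $w\in W$ with $wJ=I$.

For $a\in A$, the element $w^{-1}a(w)$ fixes $\as_J$ pointwise, so it
belongs to $W(J)$. It also preserves $J$, so it is trivial. Hence
$w\in W^A$. Both assertions follow.
\end{proof}

We now enlarge the set of toral data. A \emph{$J$-datum} is a tuple
$(t_1,t_2,t_3;k)$ satisfying (D1)--(D3), where $t_i\in E_J$ lies over
$a_i$ and $k\in K_J$. Let $\sigma_i$ be the automorphism of $K_J$ induced
by $t_i$. For $g=(g_1,g_2,g_3)\in K_J^3$, put
$c_i=g_i\sigma_i(g_i)^{-1}$, and define
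\begin{equation}\label{E:action}
g\cdot(t_1,t_2,t_3;k)=\big(c_1t_1,\ c_2t_2,\ c_3t_3;\
c_1\,\sigma_1(c_2)\,\sigma_1\sigma_2(c_3)\,k\big).
\end{equation}
In the first three entries, elements of $K_J$ are replaced by their
images in $L_J'$. Thus $c_it_i=g_it_ig_i^{-1}$.

There is another way to read this formula. Choose $y_i\in\hK_J$ inducing
$\sigma_i$. By (D1), $y_1y_2y_3$ differs from $k$ by a central element of
$K_J$, so we can arrange that $y_1y_2y_3=k$. Then
$c_iy_i=g_iy_ig_i^{-1}$, and the last entry of \eqref{E:action} is
\begin{equation}\label{E:product}
(g_1y_1g_1^{-1})(g_2y_2g_2^{-1})(g_3y_3g_3^{-1}).
\end{equation}
It follows that \eqref{E:action} defines an action of $K_J^3$, under
which the diagonal acts by simultaneous conjugation. This action
preserves (D1)--(D3); for (D2) we use that $\zeta$ centralizes $L_J'$.
The group $N_J$ acts by simultaneous conjugation, and together these give
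an action of $K_J^3\rtimes N_J$.

\begin{proposition}\label{P:data}
The map $\rho\mapsto(\rho(a_1),\rho(a_2),\rho(a_3);1)$ induces an
$N_J$-equivariant bijection from the set of $L_J'$-conjugacy classes of
$J$-distinguished sections to the set of $K_J^3$-orbits of $J$-data.
\end{proposition}

\begin{proof}
Let $\rho$ be $J$-distinguished. By Theorem \ref{T:even}, $\rho(z)$
centralizes $L_J'$. This gives (D2), and \eqref{E:Scott} gives (D3).
Conversely, a $J$-datum with $k=1$ satisfies the defining relations of
$A$. So it defines a section, which is $J$-distinguished by (D3) and
\eqref{E:Scott}. Thus the $J$-distinguished sections are precisely the
$J$-data with $k=1$.

Take any $J$-datum, choose the $y_i$ as above, and let $C_i$ be the
$K_J$-conjugacy class of $y_i$. By (D2) we have $\Ad(y_i)^{p_i}=1$, and
(D3) says that $\sum\dim C_i=2\dim K_J$. Apply Theorem \ref{T:1.3}. It
gives $g\in K_J^3$ for which \eqref{E:product} equals $1$. So every orbit
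contains a section.

If $g'$ is another such element, the same theorem gives $h\in K_J$ with
$g_i'y_ig_i'^{-1}=hg_iy_ig_i^{-1}h^{-1}$ for all $i$. Then $g_i'$ and
$hg_i$ define the same element $c_i$. By \eqref{E:action}, the sections
obtained from $g$ and $g'$ are conjugate under $h$.
\end{proof}

It remains to move the data into tori. This is the step which
corresponds to \cite[Theorem 1.2]{An}. Let $N_{J,i}$ be the inverse image
of $W(J)^{a_i}$ in $N_{K_J}(T_J)$. If the datum is toral and
$g_i\in N_{J,i}$, then $c_i\in T_J$. So the group
$$\mathcal N_J=(N_{J,1}\times N_{J,2}\times N_{J,3})\rtimes N_J$$
preserves the set of toral $J$-data. Its identity component is
$T_J^3\times T$, and its group of components is $W_J$. This defines the
action of $W_J$ on $X_J$.

\begin{proposition}\label{P:toral}
Every $K_J^3$-orbit of $J$-data contains a toral datum. Two toral data in
the same $K_J^3$-orbit are in the same orbit of
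$N_{J,1}\times N_{J,2}\times N_{J,3}$.
\end{proposition}

\begin{proof}
An automorphism of $K_J$ fixes a regular element of the Lie algebra, and
so it preserves a maximal torus and a Weyl chamber. After conjugating
each $t_i$ by a suitable $g_i\in K_J$, we may therefore assume that $t_i$
preserves $T$ and $J$. An element of $E_J$ with this property lies in
$\tT$. Then $t_1t_2t_3\in T\cap L_J'$, and so $k\in T_J$.

Now suppose $g\in K_J^3$ carries one toral datum to another. Then
$\sigma_i$ preserves both $T_J$ and $g_i^{-1}T_Jg_i$, together with a
Weyl chamber in each. So each of these two tori is the centralizer of the
identity component of its $\sigma_i$-fixed subgroup, and that identity
component is a maximal torus of $K_J^{\sigma_i}$. Hence the two tori are
conjugate under $K_J^{\sigma_i}$.

Multiplying $g_i$ on the right by an element of $K_J^{\sigma_i}$ does not
change $c_i$. So we may assume that $g_i$ normalizes $T_J$. Both $t_i$
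and $c_it_i$ lie in $\tT$, so $c_i=g_i\sigma_i(g_i)^{-1}$ lies in $T_J$.
This means that $g_i\in N_{J,i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:Levi}, $H^1(A,G)$ is the disjoint union, over the
$W^A$-conjugacy classes of $J$, of the sets of $L_J'N_J$-conjugacy
classes of $J$-distinguished sections. By Proposition \ref{P:data}, the
term belonging to $J$ is the set of orbits of $K_J^3\rtimes N_J$ on
$J$-data. Since $N_J$ preserves toral data, Proposition \ref{P:toral}
identifies this with the set of orbits of $\mathcal N_J$ on toral
$J$-data, which is $W_J\backslash X_J$.

The sets $H^1(A,G)$ and $W_J$ are finite, so $X_J$ is finite. By
construction $\rho(a_i)$ is $L_J'$-conjugate to $t_i$. Finally, the rank
of $G^\rho$ is $\dim\as_J=\dim T^A-|J/A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trivial}]
Apply Proposition \ref{P:exponents} to the complexification of $\al_J'$.
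The positive integers satisfying \eqref{E:gap} are as follows:
$$\begin{array}{c|l}
(2,2,n)&\text{the odd integers less than }n\\
(2,3,3)&1,2,5\\
(2,3,4)&1,2,3,5,7,11\\
(2,3,5)&1,2,3,4,5,7,8,9,11,13,14,17,19,23,29.
\end{array}$$
The table in (i) lists the irreducible root systems all of whose
exponents are among these. If $G$ is simply connected, then $K_J=L_J'$,
so $k$ is determined by the $t_i$. Since $\tT=T\times A$, the torus
$T_J^3\times T$ acts trivially on the data. This gives the last
assertion.
\end{proof}

\begin{remark}
The proof does not write down the section $\rho$, but the datum
determines the root system of $G^\rho$. The weight spaces $\g_\lambda$ of
$\as_J$ in $\g\otimes\CC$ are stable under $E_J$. Applying
\eqref{E:Scott} to $\g_\lambda^\zeta$, we find
$$2\dim\g_\lambda^\rho=\dim\g_\lambda^{t_1}+\dim\g_\lambda^{t_2}
+\dim\g_\lambda^{t_3}-\dim\g_\lambda^\zeta.$$
\end{remark}

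\begin{remark}
As an illustration, let the binary icosahedral group act trivially on
$G=E_8$. This group is perfect, so the classes of $J$-distinguished
homomorphisms are obtained by choosing a class for each component of $J$.
For components of types
$$A_1,\ A_2,\ A_3,\ A_4,\ A_5,\ D_4,\ D_5,\ D_6,\ E_6,\ E_7,\ E_8$$
the numbers of choices are $2,2,2,1,1,4,2,3,2,2,1$, in agreement with
\cite[1.8--1.10]{Lu}, and diagram automorphisms fix each choice. In
$E_8$, subsets $J$ of the same type are conjugate, and the stabilizer of
$J$ permutes isomorphic components arbitrarily (see \cite{Ho}). Summing
over the $41$ types of $J$, arranged by $|J|=0,\dots,8$, gives
$$1+2+5+10+23+37+44+16+1=139$$
conjugacy classes of homomorphisms, including the trivial one.
\end{remark}

\end{document}
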